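# Adaptive Queries on Growing Databases at the Optimal Pure-Privacy Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an $\varepsilon$-differentially private mechanism that answers an unbounded sequence of adaptively chosen linear queries on a growing database over a universe of size $N$. With probability $1-\beta$, for every $j$, the $j$-th query has error
$$O\left(\sqrt{\frac{\log(2+N/(\varepsilon t))\,\log(j/\beta)}{\varepsilon t}}\right),$$
where $t$ is the current database size. This replaces the cube-root rate of Cummings, Krehbiel, Lai and Tantipongpipat by the optimal square-root rate. Under pure privacy, that rate was previously known only for a static database with all queries given in advance. For static databases and sufficiently many queries, we determine the minimax error up to a constant factor, which also sharpens the best offline bound.

## 1. Introduction

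### Model

Records from $[N]$ arrive one per time step. Let $x_t\in\mathbb Z^N$ be the histogram of counts of the first $t$ records. An analyst asks queries $f_1,f_2,\ldots\in[0,1]^N$ at times $1\le t_1\le t_2\le\cdots$, choosing $(t_j,f_j)$ after seeing the earlier answers. The *error* of an answer $a_j$ is $|a_j-\langle f_j,x_{t_j}\rangle/t_j|$. Its *count error* is $t_j$ times this.

A mechanism is $(\varepsilon,\delta)$-DP if, for every analyst and any two streams differing in one record, the laws $\mathbb P,\mathbb P'$ of the entire interaction satisfy $\mathbb P(\mathcal E)\le e^\varepsilon\mathbb P'(\mathcal E)+\delta$ for all events $\mathcal E$. *Pure* privacy, or $\varepsilon$-DP, is the case $\delta=0$. In the *static* problem all $t_j$ equal $n$. In the *offline* problem the queries are also known in advance.

Throughout, $0<\varepsilon\le1$ and $0<\beta\le1/2$. Logarithms are natural, and $C,c$ denote positive absolute constants that may change from line to line.

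### Previous results

**Growing databases.** The main theorem of Cummings et al. [CKLT18] gives $\varepsilon$-DP with error
$$\alpha=O\left(\Big(\frac{\log(Nn)\log(\kappa n/\beta)}{\varepsilon n}\Big)^{1/3}\right),$$
where $n$ is the *initial* size. It allows $\kappa\sum_{\tau=n}^t\exp\big(\alpha^3\varepsilon\sqrt{n\tau}/(C\log (Nn))\big)$ queries by time $t$. Qiu and Yi [QY22], building on the tree mechanisms of [DNPR10, CSS11], obtain error $\tilde O(t^{-1/3})$ under pure privacy and $\tilde O(t^{-1/2})$ when $\delta>0$. They lose polylogarithmic factors in $t$ against the static bounds.

**Static, adaptive queries.** To my knowledge, the best pure-DP bound for $k$ queries with logarithmic dependence on $N$ and $k$ is still $O\big((\log N\log(k/\beta)/(\varepsilon n))^{1/3}\big)$, from private multiplicative weights [HR10]. The recent adaptive mechanism of Nikolov and Tang [NT26] concerns approximate privacy.

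**Static, offline queries.** Nikolov and Ullman [NU21] conjectured the pure-DP rate $O(\sqrt{\log N\log k/(\varepsilon n)})$. Fitzsimons [Fit26] proved it, and Zou [Zou26] achieved it in polynomial time. Both mechanisms repeatedly select from the complete list of queries, so neither runs online. Hardt [Har11] proved the lower bound $\Omega(\sqrt{\log(N/n)\log k/(\varepsilon n)})$ for fixed $\varepsilon$ and $k>n^{1+c}$, in the nontrivial error range.

### New results

Write $L_t=\log(2+N/(\varepsilon t))$.

**Theorem 1 (growing databases).** There is an $\varepsilon$-DP mechanism with the following guarantee for every stream and every adaptive analyst. With probability at least $1-\beta$, for all $j$ simultaneously, the $j$-th answer has error at most
$$C\sqrt{\frac{L_t\log(j/\beta)}{\varepsilon t}},\qquad t=t_j.\tag{1}$$
On the same event, its error is also at most
$$\frac{C\log^3(2t)}{\varepsilon t}\Big(\sqrt{N\log(jt/\beta)}+\log(jt/\beta)\Big).\tag{2}$$
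Each query or arrival takes $O(N\log^2(2t))$ operations, assuming exact real arithmetic and sampling.

The mechanism needs no initial size, time horizon or query budget. At time $t$ it supports $\beta\exp(c\alpha^2\varepsilon t/L_t)$ queries with error $\alpha$.

For the static problem, put
$$m=\min\{N,\varepsilon n\},\qquad L=\log(eN/m).$$

**Theorem 2 (static databases).** There is an $\varepsilon$-DP mechanism such that, for every database and every adaptive analyst, with probability at least $1-\beta$ every answer $j$ has error at most
$$\frac{C}{\varepsilon n}\Big(\min\big\{m,\sqrt{mL\log(j/\beta)}\big\}+\log(1/\beta)\Big).$$

**Theorem 3 (matching lower bound).** Suppose $m\ge8e^{11}$ and $k\ge m^2$. There are $k$ fixed queries such that every $\varepsilon$-DP mechanism, on some database, with probability greater than $1/2$ has maximum error at least
$$\frac{c}{\varepsilon n}\min\big\{m,\sqrt{mL\log k}\big\}.$$

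Theorem 3 is the packing argument of [HT10, Har11], carried out uniformly in the parameters. The new content lies in the upper bounds. For constant $\beta$, and in the range of Theorem 3, the theorems have three consequences.

- Bound (1), capped at 1, is optimal up to a constant at every time with $\varepsilon t\le N$. In this range neither growth nor adaptivity costs more than a constant factor.
- For $\varepsilon t>N$ and $k\le e^N$, bound (2) is optimal up to polylogarithmic factors in $t$.
- The static minimax error is determined up to a constant, both offline and adaptively. This improves [Fit26, Zou26] even offline. For example, when $\varepsilon=1$ and $N\approx n\log n$, their factor $\sqrt{\log n}$ becomes $\sqrt{\log\log n}$.

I do not claim optimality for $k<m^2$ or in the dependence on $\beta$. Section 7 also improves the approximate-privacy and black-box theorems of [CKLT18].

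### Method

We start from Zou's smoothing principle [Zou26]: if every transcript's log-likelihood has curvature bounded below, then sparse Laplace noise on the input gives pure privacy. We add three steps.

1. We build an *online* learner satisfying this curvature bound. It uses a sparse-vector test whose likelihood telescopes, so arbitrarily many easy queries together cost no more than one hard query.
2. Sparse noise alone does not give the sharp logarithm. At the required density the noise is large, and an adaptive analyst could align queries with it. We cancel it by running further learners on differences of successively sparser noise vectors.
3. We use a dyadic decomposition of time with unequal privacy budgets, which makes the errors of the levels summable.

## 2. Likelihoods and smoothing

Our mechanisms produce *messages*, of which the answers are public functions. For a finite transcript of queries and messages, its *likelihood* is the density of those messages given those queries, with respect to an input-independent reference measure. For a deterministic adaptive analyst consistent with the transcript, this is also the density of the transcript. If mechanisms with independent coins are interleaved, their likelihoods multiply.

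To prove $\varepsilon$-DP it therefore suffices to bound by $e^\varepsilon$ the likelihood ratio of every finite transcript. Randomized analysts follow by averaging, and infinite transcripts by the monotone class theorem. We ignore transcripts that are impossible for all inputs.

Let $\mathrm{SL}(p,\eta)$ be the law that equals $0$ with probability $1-p$ and otherwise has the Laplace density $\frac\eta2e^{-\eta|z|}$. The next lemma is a version of Zou's principle, proved here for completeness.

**Lemma 4.** Let $0<p\le1$. Let $\ell:\mathbb R\to(0,\infty)$ be bounded and smooth, with $(\log\ell)''\ge-2\eta^2/\log(e/p)$. If $Z\sim\mathrm{SL}(p,\eta)$ and $G(y)=\mathbb E\,\ell(y+Z)$, then $\log G$ is $5\eta$-Lipschitz.

*Proof.* Rescale so that $\eta=1$, and put $\Lambda=\log(e/p)\ge1$. We have $G=(1-p)\ell+pH$, where $H(y)=\frac12\int e^{-|z-y|}\ell(z)\,dz$. Differentiating the kernel gives $|H'|\le H$.

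Fix $y$, put $s=|\ell'(y)|/\ell(y)$, and suppose $s\ge3$. By symmetry assume $\ell'(y)>0$. For $0\le z\le\Lambda$, Taylor's theorem gives
$$\ell(y+z)\ge\ell(y)e^{sz-z^2/\Lambda}\ge\ell(y)e^{(s-1)z}.$$
By Jensen's inequality,
$$H(y)\ge\frac{\ell(y)}2\int_{\Lambda-1}^{\Lambda}e^{(s-2)z}dz\ge\frac{\ell(y)}2\,e^{(s-2)(\Lambda-1)}e^{(s-2)/2}\ge\frac{\ell(y)}2\cdot\frac1p\cdot\frac s2 .$$
So at every point, either $|\ell'|\le3\ell$ or $|\ell'|\le4pH$. Hence $|G'|\le3(1-p)\ell+5pH\le5G$. ∎

## 3. An online learner with bounded curvature

Fix $P\ge2$ and $q=P/(P-1)$. On $\mathbb R^N$ use the dual pair of norms
$$\|\theta\|=N^{-1/P}\|\theta\|_P,\qquad\|u\|_*=N^{1/P}\|u\|_q .$$
Every query has $\|f\|\le1$, and $\|u\|_1\le\|u\|_*$ for all $u$.

Call $v$ **$(R,S)$-small** if $v=u+u'$ with $\|u\|_*\le R$ and $\|u'\|_1\le S$. The parameters add under sums and differences. Smallness is preserved when coordinates change sign or shrink in absolute value.

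Let $\Phi(\theta)=\|\theta\|^2/(2P)$. We use the standard smoothness inequality
$$\Phi(\theta+g)\le\Phi(\theta)+\langle\nabla\Phi(\theta),g\rangle+\tfrac12\|g\|^2.\tag{3}$$
It holds because the second derivative of $\frac12\|\cdot\|_P^2$ at $\theta\ne0$ in direction $g$ is at most $(P-1)\|\theta\|_P^{2-P}\sum_i|\theta_i|^{P-2}g_i^2$. By Hölder's inequality this is at most $(P-1)\|g\|_P^2$.

The learner follows the test-and-update scheme of [HR10, GRU12], with the $p$-norm update of [GLS01]. Its test is a variant of sparse vector [DNRRV09], related to the Gumbel-noise version in [CNN23].

**Learner$(v;R,S,\rho,\beta)$.** The input $v\in\mathbb R^N$ is arbitrary. Set
$$A=R\sqrt{3P/\rho},\qquad\lambda_j=\log(10j^3/\beta),\qquad E_j=\sqrt{A\lambda_j},\qquad\gamma_j=\lambda_j/E_j=E_j/A .$$
The public state starts at $\theta=0$, $B=0$. The hidden state starts at $W=1$. On query $f_j$, let $y_j=\langle f_j,\nabla\Phi(\theta)\rangle$ and $d_j=\langle f_j,v\rangle-y_j$.

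1. If $B+E_j^2>PR^2$, the round is *frozen*. Send the message $0$, answer $y_j$, and end the round.
2. Otherwise the round is *tested*. Put
$$w_{j,\pm}=\exp\big(\gamma_j(\pm d_j-S-2E_j)\big),\qquad W'=W+w_{j,+}+w_{j,-}.$$
Draw $s_j\in\{0,+1,-1\}$ with respective probabilities $W/W'$, $w_{j,+}/W'$, $w_{j,-}/W'$.
3. If $s_j=0$, send $0$, answer $y_j$, and set $W\leftarrow W'$.
4. If $s_j\ne0$, send $s_j$ together with the answer $\langle f_j,v\rangle+g_j$, where $g_j\sim\mathcal N(0,\gamma_j^{-2})$. Then set
$$\theta\leftarrow\theta+s_jE_jf_j,\qquad B\leftarrow B+E_j^2,\qquad W\leftarrow1.$$

**Lemma 5.**

(a) The likelihood $\ell(v)$ of any finite transcript is positive, bounded and smooth on $\mathbb R^N$. In any direction $\Delta$ with $\|\Delta\|_1\le1$, the second derivative of $\log\ell$ is everywhere at least $-\rho$.

(b) Suppose $v$ is $(R,S)$-small. For any analyst, even one who knows $v$, with probability at least $1-\beta$ every answer $j$ is within $S+3E_j$ of $\langle f_j,v\rangle$.

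*Proof of (a).* The transcript determines $\theta$, $B$ and $y_j$ in every round, and hence which rounds are frozen. Frozen rounds contribute a factor 1. Since $E_j$ increases, they come after all tested rounds.

Split the tested rounds into segments, cutting after each nonzero $s_j$. For a segment consisting of rounds $a,\dots,b$, put
$$W_i=1+\sum_{j=a}^i(w_{j,+}+w_{j,-}),\qquad W_{a-1}=1.$$
The probabilities $W_{i-1}/W_i$ of the zero messages telescope. So the segment contributes
$$\frac1{W_b}\quad\text{if }s_b=0,\qquad\qquad\frac{w_{b,s_b}}{W_{b-1}W_b}\,\varphi\quad\text{if }s_b\ne0,$$
where $\varphi$ is the Gaussian density of the released answer. These factors are positive, bounded and smooth in $v$.

Now differentiate their logarithms twice in direction $\Delta$. The term $\log w_{b,s_b}$ is affine, and $(\log\varphi)''\ge-\gamma_b^2$. Each $W_i$ is a sum of exponentials of affine functions whose slopes lie in $[-\gamma_b,\gamma_b]$, because $\gamma_j$ increases. So $(\log W_i)''$ is a variance of those slopes, and is at most $\gamma_b^2$. The segment therefore contributes at least $-3\gamma_b^2=-3E_b^2/A^2$.

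The last tested round is not frozen, so by Step 1 the sum of $E_b^2$ over all segments is at most $PR^2$. The total is at least $-3PR^2/A^2=-\rho$.

*Proof of (b).* In a tested round, the conditional expectation of the next value of $W$ is at most $(W/W')W'+1=W+1$. Hence $\mathbb EW\le j$ at the start of round $j$. Consider three bad events in a tested round $j$.

- $s_j\ne0$ and $s_jd_j<S+E_j$. Each such sign has weight at most $e^{-\lambda_j}$, and $W'\ge1$. The probability is at most $2e^{-\lambda_j}$.
- $s_j=0$ and $|d_j|>S+3E_j$. Here $W'\ge e^{\lambda_j}$, so the probability is at most $e^{-\lambda_j}\mathbb EW\le je^{-\lambda_j}$.
- $|g_j|>E_j$. The probability is at most $2e^{-\lambda_j^2/2}\le2e^{-\lambda_j}$.

These probabilities sum to at most $\sum_j5j\beta/(10j^3)<\beta$. Assume that no bad event occurs. Then every tested round is accurate.

For the frozen rounds, write $v=u+u'$ as in the definition of smallness, and let $\Psi(\theta)=\langle\theta,u\rangle-\Phi(\theta)$. For every $\theta$,
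$$\Psi(\theta)\le R\|\theta\|-\|\theta\|^2/(2P)\le PR^2/2.$$
If a sign $s$ satisfies $sd_j\ge S+E_j$, then $s\langle f_j,u-\nabla\Phi(\theta)\rangle\ge E_j$. In that case (3) gives
$$\Psi(\theta+sE_jf_j)\ge\Psi(\theta)+E_j^2/2.\tag{4}$$
Every update satisfies this condition, so $\Psi(\theta)\ge B/2$ throughout. If a frozen round had $|d_j|\ge S+E_j$, then (4) would give $B+E_j^2\le PR^2$, contradicting Step 1. So frozen rounds are accurate too. ∎

## 4. Cancelling the noise: proof of Theorem 2

We first show that sparse Laplace vectors are small. The decomposition is in the spirit of Talagrand's two-level concentration [Tal91], but the proof is elementary.

**Lemma 6.** Let $0<\mu\le N$ and $\lambda>0$. Let $Z\in\mathbb R^N$ have independent $\mathrm{SL}(\mu/N,\eta)$ coordinates. With probability at least $1-2e^{-\lambda}$, the vector $Z$ is $\big(5\mu(N/\mu)^{1/P}/\eta,\ 18\lambda/\eta\big)$-small. If $\mu\le\lambda$, then on the same event $\|Z\|_1\le4\lambda/\eta$.

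*Proof.* Take $\eta=1$ and $p=\mu/N$. Since $\mathbb Ee^{|Z_i|/2}=1+p$, Markov's inequality gives $\|Z\|_1\le2\mu+2\lambda$ except with probability $e^{-\lambda}$. This settles the case $\mu\le\lambda$.

Otherwise it gives $\|Z\|_1\le4\mu$. Put $T=\mu/\lambda$ and $\psi(z)=\min\{z^2/T,|z|\}$. From $e^y\le1+ye^y$ we get
$$\mathbb Ee^{\psi(Z_i)/2}\le1+\frac{\mathbb E[Z_i^2e^{|Z_i|/2}]}{2T}=1+\frac{8p}T .$$
Thus $\mathbb E\exp(\sum_i\psi(Z_i)/2)\le e^{8\lambda}$, and $\sum_i\psi(Z_i)\le18\lambda$ except with probability $e^{-\lambda}$.

Let $u$ keep the coordinates of $Z$ with $|Z_i|\le T$, and let $u'=Z-u$. Then $\|u'\|_1\le18\lambda$, $\|u\|_2^2\le18\mu$ and $\|u\|_1\le4\mu$. By interpolation of norms,
$$\|u\|_*\le N^{1/P}\|u\|_1^{1-2/P}\|u\|_2^{2/P}\le5\mu(N/\mu)^{1/P}.\qquad∎$$

### The mechanism

Let $x$ be the histogram of $n$ records. Put $P=L+1$ and $b=\log(8/\beta)$. For $r\ge0$ define
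$$\eta_r=\frac{\varepsilon}{12\cdot2^r},\quad m_r=\frac m{256^r},\quad\rho_r=\frac{\eta_r^2}{\log(eN/m_r)},\quad R_r=\frac{21m}{16^r\eta_r},\quad S_r=\frac{18(b+r)}{\eta_r}.$$
Let $K$ be the least integer $K\ge1$ with $m_K\le b$.

1. Send $x+Y$, where $Y$ has independent $\mathrm{SL}(1,\eta_0)$ coordinates. Put $h_0=(x+Y-\tau)_+$ coordinatewise, where $\tau=\log(N/m)/\eta_0$.
2. For $r=1,\dots,K$, secretly draw $Z_r$ with independent $\mathrm{SL}(m_r/N,\eta_r)$ coordinates, and put $h_r=x+Z_r$.
3. For $r=1,\dots,K$, start
$$\text{Learner}\big(h_r-h_{r-1};\ R_{r-1}+R_r,\ S_{r-1}+S_r,\ \rho_r,\ \beta2^{-r-1}\big).$$
4. On query $f_j$, if $L\log(j/\beta)\le m$, pass it to all learners and estimate the count by $\langle f_j,h_0\rangle$ plus the sum of their answers. Otherwise use $\langle f_j,h_0\rangle$ alone. Clip the estimate to $[0,n]$ and divide by $n$.

Together with $h_0$, the learners' inputs sum to $x+Z_K$. So only the sparsest noise remains in the quantity being estimated.

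### Privacy

Replacing a record changes two coordinates of $x$ by one each. This changes the density of $x+Y$ by a factor of at most $e^{2\eta_0}$.

Fix that message, and hence $h_0$. Fix also a finite transcript of all the learners, with likelihoods $\ell_1,\dots,\ell_K$. Their joint likelihood, averaged over the secret noise, is $G(x,\dots,x)$, where
$$G(y_1,\dots,y_K)=\mathbb E\,F(y_1+Z_1,\dots,y_K+Z_K),\qquad F(h_1,\dots,h_K)=\prod_{r=1}^K\ell_r(h_r-h_{r-1}).$$
The argument $h_r$ occurs only in factors $r$ and $r+1$. By Lemma 5(a), the second derivative of $\log F$ in any coordinate of $h_r$ is at least $-\rho_r-\rho_{r+1}\ge-2\rho_r$.

Condition on all noise except the $i$-th coordinate of $Z_r$, apply Lemma 4 with $p=m_r/N$, and average. This shows that changing the $i$-th coordinate of $y_r$ by one changes $G$ by a factor of at most $e^{5\eta_r}$, whatever the other arguments are.

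Change the two affected coordinates in each of the $K$ arguments, one at a time. The total log-likelihood ratio is at most
$$2\eta_0+10\sum_{r\ge1}\eta_r=\varepsilon.$$

### Accuracy

Put $Z_0=h_0-x$. We claim that, with probability at least $1-\beta/2$,
$$Z_r\text{ is }(R_r,S_r)\text{-small for }0\le r\le K,\qquad\text{and}\qquad\|Z_K\|_1\le S_K.\tag{5}$$

For $r\ge1$, apply Lemma 6 with $\mu=m_r$ and $\lambda=b+r$. Since $(N/m)^{1/P}\le e$ and $P\ge2$,
$$5m_r(N/m_r)^{1/P}\le5em\,(m_r/m)^{1-1/P}\le5em\,16^{-r}.$$
The bound on $\|Z_K\|_1$ follows from $m_K\le b$.

For $r=0$ we use
$$|Z_{0,i}|\le\min\{x_i,2\tau\}+(|Y_i|-\tau)_+ .$$
This is immediate when $|Y_i|\le\tau$. It extends to all $Y_i$ because $h_{0,i}$ is 1-Lipschitz in $Y_i$.

By memorylessness, the second term is distributed as the absolute value of an $\mathrm{SL}(m/N,\eta_0)$ variable. So Lemma 6 applies to it, with $\lambda=b$.

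The vector $u$ of first terms vanishes if $m=N$. Otherwise $\|u\|_1\le n\le m/\eta_0$ and $\|u\|_\infty\le2L/\eta_0$, so
$$\|u\|_*\le N^{1/P}\|u\|_1^{1-1/P}\|u\|_\infty^{1/P}\le\frac m{\eta_0}\Big(\frac{2LN}m\Big)^{1/P}\le\frac{e^2m}{\eta_0}.$$
Since $5e+e^2<21$ and $\sum_{r\ge0}2e^{-b-r}<\beta/2$, claim (5) follows.

Fix noise satisfying (5). Learner $r$ has input $Z_r-Z_{r-1}$, which is small with the parameters it was given. The analyst and the other learners together act as an analyst for it. So Lemma 5(b) holds for all learners except with probability $\beta/2$. Write $E_{r,j}$ for the value of $E_j$ in learner $r$. When the learners are used, the count error is at most
$$\|Z_K\|_1+\sum_{r=1}^K(S_{r-1}+S_r+3E_{r,j})\le2\sum_{r=0}^KS_r+3\sum_{r=1}^KE_{r,j}.$$

By minimality of $K$, we have $256^{K-1}\le\max\{1,m/b\}$. Therefore
$$\sum_{r=0}^KS_r\le\frac{C(b+K)2^K}\varepsilon\le\frac{Cb\,4^K}\varepsilon\le\frac{C(b+\sqrt{mb})}\varepsilon .$$
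Since $P\le2L$ and $\log(eN/m_r)\le7rL$,
$$E_{r,j}^2=(R_{r-1}+R_r)\sqrt{3P/\rho_r}\,\log\frac{10j^32^{r+1}}\beta\le\frac{Cr^{3/2}}{4^r}\cdot\frac{mL\log(j/\beta)}{\varepsilon^2}.$$
The square roots are summable in $r$. As $b\le4\log(1/\beta)$, the count error is at most $\frac C\varepsilon\big(\sqrt{mL\log(j/\beta)}+\log(1/\beta)\big)$.

When the learners are not used, the count error is at most $\|Z_0\|_1\le R_0+S_0\le\frac C\varepsilon(m+\log(1/\beta))$. Step 4 selects the smaller of the two expressions, and clipping cannot increase the error. This proves Theorem 2. ∎

We record a consequence. The count error never exceeds $n$, and $\min\{n,\lambda/\varepsilon\}\le\sqrt{n\lambda/\varepsilon}$. Also $mL\le2\varepsilon n\log(2+N/(\varepsilon n))$. So on the event of Theorem 2, the count error is at most
$$C\sqrt{\frac n\varepsilon\,\log\Big(2+\frac N{\varepsilon n}\Big)\log\frac j\beta}.\tag{6}$$

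## 5. Growing databases: proof of Theorem 1

We use the dyadic decomposition of [DNPR10, CSS11]. Unequal budgets across the levels of a tree were used for spatial data in [CPSSY12].

**Blocks.** Epoch $\nu\ge0$ is the interval $I_\nu=\{2^\nu,\dots,2^{\nu+1}-1\}$. For $0\le d\le\nu$, split it into $2^d$ equal intervals, called *blocks of depth $d$*. A block of depth $d$ gets privacy budget
$$\varepsilon_d=\frac{\varepsilon}{2(d+1)^2}.$$

For $t\in I_\nu$, partition $\{1,\dots,t\}$ into $I_0,\dots,I_{\nu-1}$ and at most one block of each depth in $I_\nu$, following the binary expansion of $t-2^\nu+1$. A block in this partition has *rank* $i$ if its size is $2^{\nu-i}$. There are at most two blocks of each rank. A block's depth is at most its rank, and its rank never decreases with $t$.

**Mechanism.** Pass each query to one copy of the static mechanism for each block of the current partition. Add their count estimates and divide by $t$. A block's copy is started when it is first needed. If that happens at query $j_0$, when the block has rank $i_0$, the copy gets its block's privacy budget and the failure parameter
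$$\beta'=\frac{\beta}{8j_0^2\,2^{i_0}}.$$

**Privacy.** The transcript determines which copies exist and what their parameters are. Its likelihood is the product of their likelihoods. A record lies in at most one block of each depth. By Section 4, the log-likelihood ratio is at most $\sum_d\varepsilon_d<\varepsilon$.

**Accuracy.** Conditioned on the history when it starts, a copy fails with probability at most $\beta'$, since the rest of the system acts as its analyst. At most two copies start for each pair $(j_0,i_0)$. So the total failure probability is at most
$$\sum_{j_0\ge1}\sum_{i_0\ge0}\frac{2\beta}{8j_0^22^{i_0}}<\beta.$$

Assume no copy fails. Consider query $j$ at time $t$, and a block of rank $i$ with size $n'$ and budget $\varepsilon'$. Its copy has received at most $j$ queries, and
$$t2^{-i-1}\le n'\le t2^{-i},\qquad\varepsilon'\ge\frac\varepsilon{2(i+1)^2},\qquad\frac j{\beta'}\le\frac{8j^32^i}\beta .$$
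It follows that $\log(2+N/(\varepsilon'n'))\le C(i+1)L_t$ and $\log(j/\beta')\le C(i+1)\log(j/\beta)$. By (6), the block's count error is at most
$$C(i+1)^22^{-i/2}\sqrt{tL_t\log(j/\beta)/\varepsilon}.$$
Summing over the blocks and dividing by $t$ gives (1).

For (2), apply Theorem 2 directly, using $m\log(eN/m)\le N$ and $2^i\le t$. A block of rank $i$ has count error at most
$$\frac{C(i+1)^2}\varepsilon\Big(\sqrt{N\log(jt/\beta)}+\log(jt/\beta)\Big).$$
Summing over $i\le\log_2t$ gives (2).

**Running time.** There are $O(\log 2t)$ current blocks, each with $O(\log 2t)$ learners. A learner costs $O(N)$ to start and $O(N)$ per query. The block histograms are maintained by merging, as in a binary counter. ∎

## 6. The lower bound: proof of Theorem 3

Put $\mu=e^{-11}m\ge8$ and $\Lambda=\log(N/(8\mu))\ge\max\{8,L\}$. Let $s=\lceil\mu/\Lambda\rceil\le\mu/4$ and $Q=\lfloor N/s\rfloor$. Then $Q/4\ge e^\Lambda$.

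**Databases.** A Hamming ball of radius $s/2$ in $[Q]^s$ has at most $2^sQ^{s/2}$ points. Greedy selection therefore gives at least $(Q/4)^{s/2}\ge e^{\mu/2}$ words at pairwise distance at least $s/2$. Keep $M=\lceil e^{\mu/2}\rceil$ of them. Embed $[s]\times[Q]$ in $[N]$, and regard each word as an $s$-element set $T$. Distinct sets satisfy $|T\triangle T'|\ge s$.

Let $D=\lfloor\mu/(4\varepsilon s)\rfloor\ge\mu/(8\varepsilon s)$. The database $x_T$ consists of $D$ copies of each element of $T$, padded to size $n$ with a fixed element. Any two of these databases differ in at most $sD\le\mu/(4\varepsilon)\le n$ records.

**Queries.** Let $a=\min\{s,\lfloor(\log k)/12\rfloor\}\ge1$. For uniform $f\in\{0,1\}^N$ and $T\ne T'$, the variable $2\langle f,1_T-1_{T'}\rangle$ is a sum of at least $s$ independent signs. Split them into $a$ groups, each of size at least $s/(2a)$.

A sum $X$ of $g$ signs has $\mathbb EX^4\le3g^2$. The Paley–Zygmund inequality and symmetry give $\Pr[X\ge\sqrt g/2]\ge3/32>e^{-3}$. This occurs in all groups with probability at least $e^{-3a}\ge k^{-1/4}$, and then
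$$\langle f,x_T-x_{T'}\rangle\ge\Gamma:=D\sqrt{as/32}.$$
Draw $k$ independent queries. The probability that some pair is separated by none of them is at most $M^2\exp(-k^{3/4})<1$. Fix queries that separate every pair by at least $\Gamma$.

**Packing.** Suppose that on each $x_T$ the mechanism has maximum count error below $\Gamma/2$ with probability at least $1/2$. The corresponding $M$ sets of outputs are disjoint. By group privacy, each has probability at least $e^{-\mu/4}/2$ on any one of the databases. Then $1\ge Me^{-\mu/4}/2\ge e^2/2$, a contradiction.

Finally, $\Gamma\ge(cm/\varepsilon)\sqrt{a/s}$. If $a=s$, this is $cm/\varepsilon$. Otherwise $s\ge2$, so $s\le2\mu/\Lambda\le2m/L$, while $a\ge(\log k)/24$. In that case $\Gamma\ge c\sqrt{mL\log k}/\varepsilon$. ∎

A growing-database mechanism that receives all $k$ queries at time $t$ is a static mechanism with $n=t$. So Theorem 3 also applies in the setting of Theorem 1.

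## 7. Two extensions

### Approximate privacy

For $\delta>0$, [CKLT18] obtain error $O\big((\sqrt{\log(Nn)\log(1/\delta)}\,\log(\kappa n/\beta)/(\varepsilon n))^{1/2}\big)$ under a query budget. Our bound has no budget, decreases with $t$, and avoids the polylogarithmic overhead of [QY22].

**Theorem 7.** For $0<\delta\le1/e$, there is an $(\varepsilon,\delta)$-DP mechanism for growing databases such that, with probability at least $1-\beta$, every adaptive query $j$ has error at most
$$C\left(\frac{\sqrt{L_t\log(1/\delta)}\,\log(j/\beta)}{\varepsilon t}\right)^{1/2},\qquad t=t_j.$$

*Proof.* In the static mechanism, keep Step 1 and run only Learner$(x-h_0;R_0,S_0,\rho,\beta/2)$, with $\rho=\varepsilon^2/(32\log(1/\delta))$. Always add its answer to $\langle f_j,h_0\rangle$, and clip. By the case $r=0$ of (5) and Lemma 5(b), with probability $1-\beta$ the count error is at most $\min\{n,S_0+3E_j\}$. Here
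$$E_j^2\le Cm\sqrt{L\log(1/\delta)}\,\log(j/\beta)/\varepsilon^2.$$
This gives (6) with the first logarithm replaced by $\sqrt{\log(2+N/(\varepsilon n))\log(1/\delta)}$. Use this mechanism in Section 5, with budgets $\varepsilon_d$ and the same $\delta$ in every block. The same summation proves accuracy.

For privacy, reveal in advance the noisy histograms $x+Y$ of all blocks. Their laws do not depend on the queries, and together they are $\varepsilon/6$-DP. Condition on them, and fix a deterministic analyst and a finite number of queries.

Let $\Delta$ be the histogram change caused by the replaced record, so $\|\Delta\|_1\le2$. For $u\in\mathbb R$, let $p_u$ be the transcript density when $u\Delta$ is added to the learner's input in each block containing that record. By Lemma 5(a) and $\sum_d\varepsilon_d^2\le\varepsilon^2$, the function $\log p_u+\xi u^2$ is convex in $u$, where $\xi=\varepsilon^2/(16\log(1/\delta))$. For $a>1$, convexity at the points $0,1,a$ gives
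$$p_1^a\,p_0^{1-a}\le e^{\xi a(a-1)}p_a .$$
Since $p_a$ integrates to 1, the order-$a$ Rényi divergence of $p_1$ from $p_0$ is at most $\xi a$, for every $a>1$. By [BS16, Proposition 1.3], such a bound implies $(\xi+2\sqrt{\xi\log(1/\delta)},\delta)$-DP. Composing with the histograms gives a privacy parameter of at most $\varepsilon/6+\varepsilon/16+\varepsilon/2<\varepsilon$. ∎

### A black-box transformation with constant loss

The pure-DP scheduler of [CKLT18] degrades a static error exponent $p$ to $p/(2p+1)$. The transformation of [QY22] keeps the exponent but loses polylogarithmic factors. For $p<1$, neither loss is necessary.

**Theorem 8.** Let $0<p<1$ and let $\mathcal F$ be a class of linear queries. Suppose that for all $n,\varepsilon,\beta$, a static $\varepsilon$-DP algorithm answers all of $\mathcal F$ with error $g\,(\log(1/\beta)/(\varepsilon n))^p$, with probability $1-\beta$. Then for any initial size $n$ there is an $\varepsilon$-DP mechanism that, with probability $1-\beta$, answers all of $\mathcal F$ at all times $t\ge n$ with error
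$$O_p\left(g\Big(\frac{\log(1/\beta)+\log\log(4t/n)}{\varepsilon t}\Big)^p\right).$$
In particular, the error never exceeds $O_p(1)$ times the static bound at size $n$.

*Proof.* Let $\nu_0=\lfloor\log_2n\rfloor$. Run the static algorithm on each block of Section 5 once the block is complete. For a block of depth $d$ in epoch $\nu'$, use budget $\varepsilon_d$ and failure parameter
$$\beta'=\frac{\beta\,4^{-d}}{5(1+|\nu'-\nu_0|)^2}.$$
These failure parameters sum to at most $\frac25(\pi^2/3-1)\beta<\beta$. Privacy follows from $\sum_d\varepsilon_d<\varepsilon$.

Put $\Lambda=\log(1/\beta)+\log\log(4t/n)$. At time $t\ge n$, a block of rank $i$ has $d\le i$ and $1+|\nu'-\nu_0|\le(i+1)\log_2(4t/n)$. Hence $\log(1/\beta')\le C(i+1)\Lambda$. Its count error is therefore at most
$$g\,(t2^{-i})^{1-p}\big(C(i+1)^3\Lambda/\varepsilon\big)^p.$$
This is summable in $i$ because $p<1$. Dividing the sum by $t$ completes the proof. ∎

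## References

- [BS16] M. Bun, T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. TCC 2016.
- [CKLT18] R. Cummings, S. Krehbiel, K. A. Lai, U. Tantipongpipat. Differential privacy for growing databases. arXiv:1803.06416.
- [CNN23] A. Chaturvedi, H. Nguyen, T. Nguyen. Streaming submodular maximization with differential privacy. ICML 2023.
- [CPSSY12] G. Cormode, C. Procopiuc, D. Srivastava, E. Shen, T. Yu. Differentially private spatial decompositions. ICDE 2012.
- [CSS11] T.-H. H. Chan, E. Shi, D. Song. Private and continual release of statistics. ACM TISSEC, 2011.
- [DNPR10] C. Dwork, M. Naor, T. Pitassi, G. Rothblum. Differential privacy under continual observation. STOC 2010.
- [DNRRV09] C. Dwork, M. Naor, O. Reingold, G. Rothblum, S. Vadhan. On the complexity of differentially private data release. STOC 2009.
- [Fit26] J. Fitzsimons. Pure-DP statistical query release at the conjectured square-root rate. arXiv:2607.20418.
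- [GLS01] A. Grove, N. Littlestone, D. Schuurmans. General convergence results for linear discriminant updates. Machine Learning, 2001.
- [GRU12] A. Gupta, A. Roth, J. Ullman. Iterative constructions and private data release. TCC 2012.
- [Har11] M. Hardt. A study of privacy and fairness in sensitive data analysis. PhD thesis, Princeton, 2011.
- [HR10] M. Hardt, G. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. FOCS 2010.
- [HT10] M. Hardt, K. Talwar. On the geometry of differential privacy. STOC 2010.
- [NT26] A. Nikolov, H. Tang. Private online release of adaptive linear queries. arXiv:2611.05602.
- [NU21] A. Nikolov, J. Ullman. Open problem: optimal query release for pure differential privacy. DifferentialPrivacy.org, 2021.
- [QY22] Y. Qiu, K. Yi. Differential privacy on dynamic data. arXiv:2209.01387.
- [Tal91] M. Talagrand. A new isoperimetric inequality and the concentration of measure phenomenon. Geometric Aspects of Functional Analysis, 1991.
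- [Zou26] Z. Zou. Pure differentially private query release via Laplace input smoothing. arXiv:2611.04721.
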